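\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\MC}{{\mathcal{MC}}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Proj}{{\mathcal P}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Fix}{\operatorname{Fix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Two points and a braid relation]{One braid relation obstructs the
realization of the mapping class group by homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed oriented surface of genus $g\ge 2$. We give a short proof
of the theorem of Markovic and \v Sari\'c that the projection
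$\Homeo(M)\to\MC(M)$ onto the mapping class group has no homomorphic section.
We exhibit two Dehn twists that satisfy the braid relation, and show that under
any section one of them would exchange two points that the other one fixes.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed oriented surface of genus $g\ge2$. We write
$\Homeo(M)$ for its group of orientation preserving homeomorphisms, $\MC(M)$
for the group of their homotopy classes, and $\Proj(f)=[f]$ for the class of
$f$. A \emph{section} is a homomorphism $\E:\MC(M)\to\Homeo(M)$ with
$\Proj\circ\E=\id$. Thurston asked whether there is one. On the torus the
linear maps provide a section.

Morita \cite{mor} ruled out sections by diffeomorphisms in large genus, and
Franks and Handel \cite{f-h} did so for $g\ge3$. For homeomorphisms the
question was answered by Markovic \cite{ma} when $g>5$, and by Markovic and
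\v Sari\'c \cite{m-s} when $g\ge2$. These two proofs, and a later one by Chen
\cite{ch}, depend on Markovic's theory of minimal decompositions. The simplest
earlier proof that we know is due to Chen and Salter \cite{c-s}. They lift a
section to the universal cover, and obtain a global fixed point there by
showing that the mapping class group of $M$ with a marked point is generated by
the centralizers of the square and the cube of an element of order six. Their
work lies in this generation theorem. It uses a model for each residue of $g$
modulo $3$, an induction over subsurfaces based on the Humphries generators,
and separate arguments for $g=2$ and $g=3$. Here we prove the theorem of
\cite{m-s} without generating any mapping class group.

\begin{theorem}\label{main}
For every $g\ge2$, the projection $\Proj:\Homeo(M)\to\MC(M)$ has no section.
\end{theorem}

We only keep track of how a few homeomorphisms permute two fixed points of a
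periodic map. The contradiction is that a transposition and the identity do not
satisfy the braid relation $uvu=vuv$. Apart from basic facts about surfaces and
their coverings, we quote two classical results: the braid relation for Dehn
twists, and the uniqueness of the fixed point of a periodic map of the plane.

Several ingredients are borrowed. The idea of comparing the centralizers of two
different powers of a periodic map at a common fixed point is Chen's
\cite[Section 2]{ch}, and applying it in the universal cover is the idea of
\cite{c-s}. For $g=2,3$ our periodic maps are those of \cite{c-s}. For $g=2$
the product $F$ of twists used below occurs in both papers, and the computation
(\ref{conjugate}) is of the kind made in \cite[Section 3]{c-s}. Centralizers of
periodic maps had been used for diffeomorphisms in \cite{b-c-s} and \cite{s-t}.
What we add is the two point obstruction, together with the configurations of
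curves that produce it in every genus.

In Section 2 we construct the periodic map and the two twists, treating even
and odd genus separately. In Section 3 we show that a section must reproduce
the permutations of the two fixed points. Theorem \ref{main} follows in
Section 4.

\section{Symmetric twists and a relation in $\MC(M)$}

\subsection{Twists that commute with isometries}

Give $M$ a complex structure and its hyperbolic metric, so that conformal
automorphisms are isometries. Let $\alpha$ be a smooth simple closed curve. For
small $\epsilon>0$, the closed $\epsilon$-neighbourhood of $\alpha$ has
positively oriented coordinates $(\theta,s)\in(\R/2\pi\Z)\times[-1,1]$, where
$\theta$ is proportional to the arc length parameter of the nearest point of
$\alpha$, and $\epsilon s$ is the signed distance to $\alpha$. Define the Dehn
twist $T_\alpha\in\Homeo(M)$ by
$$
T_\alpha(\theta,s)=(\theta+\pi(s+1),s)
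$$
on this neighbourhood, and as the identity elsewhere. The coordinates are
unique up to the changes $(\theta,s)\mapsto(\theta_0+\theta,s)$ and
$(\theta,s)\mapsto(\theta_0-\theta,-s)$, both of which commute with the
formula. So $T_\alpha$ is well defined, and
\begin{equation}\label{natural}
hT_\alpha h^{-1}=T_{h(\alpha)}
\end{equation}
for every conformal automorphism $h$. We will deal with finitely many curves
and two points $p,q$. We use one $\epsilon$ for all the curves, so small that
disjoint curves have disjoint neighbourhoods, and that the neighbourhood of a
curve missing $p$ and $q$ also misses them. In particular, twists about
disjoint curves commute.

Put $t_\alpha=[T_\alpha]$. If $\alpha$ and $\beta$ \emph{cross once}, that is,
they meet transversally in a single point, then the braid relation holds (see
\cite[Section 3.5]{f-m}):
\begin{equation}\label{braid}
t_\alpha t_\beta t_\alpha=t_\beta t_\alpha t_\beta .
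\end{equation}

\begin{lemma}\label{swap}
Let $h\ne\id$ be a conformal involution that preserves $\alpha$ and fixes two
distinct points $p,q\in\alpha$. Then $T_\alpha$ commutes with $h$ and exchanges
$p$ and $q$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{natural}). The fixed points of $h$ are
isolated, so $h$ restricts to a reflection of the circle $\alpha$. Hence $p$
and $q$ are antipodal on $\alpha$, and $T_\alpha$ rotates $\alpha$ by $\pi$.
\end{proof}

\subsection{The relation}

\begin{definition}
Let $r\in\Homeo(M)$ have finite order, $r\neq\id$. We call $f\in\Homeo(M)$
$r$-symmetric if $f$ commutes with some power $r^k\ne\id$. The exponent $k$ may
depend on $f$.
\end{definition}

\begin{proposition}\label{relation}
There exist $r\in\Homeo(M)$ of finite order, $r\ne\id$, two distinct fixed
points $p,q$ of $r$, and $r$-symmetric homeomorphisms $A,B,F$, such that
\begin{enumerate}
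\item[(i)] $A$ exchanges $p$ and $q$, while $B$ and $F$ fix both points;
\item[(ii)] the homeomorphism $U=FAF^{-1}$ satisfies $[UBU]=[BUB]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take for $M$ the compact Riemann surface $y^2=P(x)$, where $P$ is a
polynomial of degree $2g+2$ or $2g+1$ with simple roots. The function $x$ makes
$M$ a double cover of the Riemann sphere, branched over the roots of $P$, and
also over $\infty$ if the degree is odd. If a straight arc (which may contain
$\infty$) joins two branch points and contains no others, then its preimage is
a smooth simple closed curve. If two such arcs meet only at a common endpoint,
then their preimages cross once. Indeed, near a branch point the cover has the
form $z\mapsto z^2$, and distinct rays from $0$ pull back to distinct lines
through $0$.

\smallskip
\emph{Even genus.} Set
$$
P(x)=1-x^{2g+2},\qquad \zeta=e^{\pi i/(g+1)},\qquad r(x,y)=(\zeta x,y),
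$$
and let $p,q$ be the two points over $0$. Then $r$ has order $2g+2$ and fixes
$p$ and $q$. Consider the following curves:
\begin{itemize}
\item $\alpha$ is the preimage of the diameter $[-1,1]$;
\item $\beta$ is the preimage of
$\{\lambda\zeta:\lambda\in\R,\ |\lambda|\ge1\}\cup\{\infty\}$, an arc from
$\zeta$ to $-\zeta$;
\item $\gamma_j$ is the preimage of the chord $[\zeta^j,\zeta^{j+1}]$, for
$j=0,2,4,\dots,2g$.
\end{itemize}
Put
$$
A=T_\alpha,\qquad B=T_\beta,\qquad
F=T_{\gamma_0}T_{\gamma_2}\cdots T_{\gamma_{2g}} .
$$
The involution $r^{g+1}(x,y)=(-x,y)$ preserves $\alpha$ and $\beta$, so it
commutes with $A$ and $B$. The curves $\gamma_j$ are disjoint and are permuted
by $r^2\ne\id$, so $r^2$ commutes with $F$. The points $p,q$ lie on $\alpha$
and on none of the other curves, so Lemma \ref{swap} gives (i).

Since $g$ is even, $\gamma_g$ is on our list. The arcs below
$\gamma_g,\alpha,\gamma_0,\beta$ are the successive pieces of a simple path
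with vertices
$$
\zeta^g,\quad -1,\quad 1,\quad \zeta,\quad -\zeta .
$$
Thus consecutive curves among these four cross once, and the other pairs are
disjoint. The remaining $\gamma_j$ are disjoint from $\alpha$. By
(\ref{braid}) we have
$t_{\gamma_0}t_\alpha t_{\gamma_0}^{-1}=t_\alpha^{-1}t_{\gamma_0}t_\alpha$, and
therefore
\begin{equation}\label{conjugate}
[U]=t_{\gamma_g}t_{\gamma_0}\,t_\alpha\,t_{\gamma_0}^{-1}t_{\gamma_g}^{-1}
=c\,t_{\gamma_0}\,c^{-1},\qquad\text{where } c=t_{\gamma_g}t_\alpha^{-1}.
\end{equation}
The class $c$ commutes with $t_\beta$. Conjugating the braid relation between
$t_{\gamma_0}$ and $t_\beta$ by $c$ gives (ii).

\smallskip
\emph{Odd genus.} Set
$$
P(x)=x(x^g+2)(2x^g+1),\qquad \omega=e^{\pi i/g},\qquad
r(x,y)=(\omega^2x,\omega y),
$$
and let $p,q$ be the points over $0$ and $\infty$. Then $r$ has order $2g$ and
fixes $p$ and $q$. Let $\alpha$ be the preimage of the ray $[0,\infty]$. The
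unit circle encloses $g+1$ branch points. This number is even, so the preimage
of the circle consists of two disjoint curves, each mapped homeomorphically
onto it. Let $\beta$ be one of them, and put
$$
A=T_\alpha,\qquad B=T_\beta,\qquad F=\id .
$$
By Lemma \ref{swap}, $A$ commutes with the involution $r^g(x,y)=(x,-y)$ and
exchanges $p$ and $q$. The map $r$ permutes the two curves over the unit
circle, so $r^2$ preserves $\beta$ and commutes with $B$. Here $r^2\ne\id$
because $g>1$. As $\beta$ misses $p$ and $q$, we have (i). Finally, $\alpha$
and $\beta$ cross once, at the point of $\beta$ over $x=1$. So (ii) is the
relation (\ref{braid}).
\end{proof}

\section{The fixed points of a periodic map}

In this section we suppose that $\E$ is a section, and we write $f^*=\E([f])$
for $f\in\Homeo(M)$. The map $f\mapsto f^*$ is a homomorphism, and $f^*$ is
homotopic to $f$.

\subsection{Lifting the section}

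Let $\Pi:\R^2\to M$ be the universal cover and $\Gamma$ its group of deck
transformations. This group acts freely, and it has trivial centre since
$g\ge2$. For every lift $\wh f$ of $f\in\Homeo(M)$ there is a unique lift
$\wh f^*$ of $f^*$ such that
\begin{equation}\label{lift}
\wh f^*\,\delta\,(\wh f^*)^{-1}=\wh f\,\delta\,\wh f^{-1}
\qquad\text{for all }\delta\in\Gamma .
\end{equation}
To see that it exists, lift a homotopy from $f$ to $f^*$ to a homotopy
$\wh f_t$ with $\wh f_0=\wh f$. Then $\wh f_t\,\delta$ and
$(\wh f\delta\wh f^{-1})\wh f_t$ lift the same homotopy and agree at $t=0$, so
they agree at $t=1$, and we take $\wh f^*=\wh f_1$. It is unique because two
lifts of $f^*$ that satisfy (\ref{lift}) differ by a central element of
$\Gamma$. By uniqueness, $\wh f\mapsto\wh f^*$ is a homomorphism on the group
of all lifts of elements of $\Homeo(M)$, and $\delta^*=\delta$ for
$\delta\in\Gamma$.

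\subsection{The two points}

By the theorem of Brouwer, Ker\'ekj\'art\'o and Eilenberg (see \cite{c-k}), an
orientation preserving homeomorphism of the sphere that has finite order is
conjugate to a rotation. Adding a point at infinity to the plane, we get the
form that we need.

\begin{theorem}\label{plane}
An orientation preserving homeomorphism of $\R^2$ that has finite order and is
not the identity has exactly one fixed point.
\end{theorem}

\begin{lemma}\label{points}
Let $r\in\Homeo(M)$ have finite order, $r\ne\id$, and let $p\ne q$ be fixed
points of $r$. Then there are points $p^*\ne q^*$ in $M$ such that the
following holds for every $r$-symmetric $f$. If $f$ fixes $p$ and $q$, then
$f^*$ fixes $p^*$ and $q^*$. If $f$ exchanges $p$ and $q$, then $f^*$ exchanges
$p^*$ and $q^*$.
\end{lemma}

\begin{proof}
For $z\in\Pi^{-1}(\{p,q\})$ let $r_z$ be the lift of $r$ that fixes $z$. If
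$r^n=\id$, then $r_z^n$ is a deck transformation with a fixed point, so
$r_z^n=\id$. Hence $r_z$ and $r_z^*$ have finite order. Suppose that
$r^k\ne\id$. By Theorem \ref{plane} the only fixed point of $r_z^k$ is $z$, so
$r_z^k$ commutes with no nontrivial element of $\Gamma$. By (\ref{lift}) it
follows that $(r_z^*)^k\ne\id$, and so $(r_z^*)^k$ has exactly one fixed point.
Let $\psi(z)$ be this point for $k=1$. It is fixed by all powers of $r_z^*$,
hence
\begin{equation}\label{fix}
\Fix\big((r_z^*)^k\big)=\{\psi(z)\}\qquad\text{whenever } r^k\ne\id .
\end{equation}

Now let $f$ preserve $\{p,q\}$ and commute with $r^k\ne\id$, and let $\wh f$ be
any lift of $f$. Then $\wh f\,r_z^k\,\wh f^{-1}=r_{\wh f(z)}^k$, because both
sides are lifts of $r^k$ that fix $\wh f(z)$. Applying the homomorphism $*$ and
comparing fixed points by (\ref{fix}), we obtain
\begin{equation}\label{equivariant}
\wh f^*(\psi(z))=\psi(\wh f(z)).
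\end{equation}
For $f=\id$ this says that $\psi$ commutes with $\Gamma$. So $\Pi\circ\psi$
takes a single value $p^*$ on $\Pi^{-1}(p)$, and a single value $q^*$ on
$\Pi^{-1}(q)$. Projecting (\ref{equivariant}) to $M$ gives the two assertions
about $f^*$.

It remains to show that $p^*\ne q^*$. Otherwise, since $\psi$ commutes with
$\Gamma$, there are points $z$ over $p$ and $w$ over $q$ with
$\psi(z)=\psi(w)$. The deck transformation $\delta=r_zr_w^{-1}$ satisfies
$\delta=\delta^*=r_z^*(r_w^*)^{-1}$, so it fixes $\psi(z)$ and must be the
identity. Then $r_z=r_w$ fixes both $z$ and $w$, contrary to
Theorem \ref{plane}.
\end{proof}

\section{The proof of Theorem \ref{main}}

Suppose that $\E$ is a section. Take $r,p,q,A,B,F,U$ from Proposition
\ref{relation}, and $p^*\ne q^*$ from Lemma \ref{points}. By (i) and that
lemma, $A^*$ exchanges $p^*$ and $q^*$, while $B^*$ and $F^*$ fix both. Hence
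$U^*=F^*A^*(F^*)^{-1}$ exchanges them. By (ii) we have $U^*B^*U^*=B^*U^*B^*$,
and so
$$
p^*=U^*B^*U^*(p^*)=B^*U^*B^*(p^*)=q^*.
$$
This contradiction proves the theorem. \qed

\begin{remark}
The argument needs $\E$ only on the subgroup generated by $[r]$, $[A]$, $[B]$
and $[F]$. So this subgroup already has no realization by homeomorphisms. In
odd genus it is generated by one periodic class and two Dehn twists.
\end{remark}

\end{document}
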